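# Universal large deviations for stochastic neural networks with Gaussian, sparse and heavy-tailed synaptic weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study noisy multi-population neural networks with delays, state-dependent interactions and independent synaptic weights. For weights identically distributed between each pair of populations, we assume only that their sum over a presynaptic population converges in law. On every time interval, the empirical measures converge almost surely and exponentially fast to the unique solution of a self-consistent equation with infinitely divisible input. For positive noise, this proves the Geman–Hwang universality conjecture, as recently formulated by Touboul, in all three of its regimes. The large deviation upper bound always holds, with a rate function that depends on the weights only through the limit law of their sums. The full principle holds when this law is Gaussian, when its Lévy measure is finite with a stretched exponential moment, or when the delays are positive. An example shows that the lower bound can fail otherwise.

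## 1 Introduction

A cortical neuron receives input through many synapses of very unequal strengths. Models usually represent this heterogeneity by independent Gaussian weights, following Sompolinsky, Crisanti and Sommers [19]. Actual networks can be sparse or have strongly skewed weights, and heavy tails are predicted to change the collective dynamics [13]. It is therefore natural to ask which features of the weights survive in the macroscopic limit. The question goes back to Geman and Hwang [11].

The Gaussian theory starts with Ben Arous and Guionnet [3], who proved a large deviation principle for spin dynamics over short times. Guionnet [12] obtained convergence for all times. Cabana and Touboul [4], our starting point, treated delayed neural networks with several populations of equal size. They proved a large deviation upper bound on compact sets, tightness, and convergence under the averaged law. They later allowed interactions $b(x^i,x^j)$ depending on both neurons, under the restriction $2\sigma^2\|b\|_\infty^2T<\lambda^2$ [5]. Further Gaussian large deviation results appear in [7, 15].

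Beyond Gaussian weights, Dembo, Lubetzky and Zeitouni [6] proved almost sure convergence of the spin dynamics under exponential tails; see also [8]. Arnese and Hu [1] obtained quenched rates under a transport inequality. For nonlinear neural networks, Touboul [20] proved averaged convergence for sub-Gaussian weights. He conjectured convergence whenever the row sums obey a law of large numbers or a central limit theorem, and also for symmetric heavy-tailed weights, with a stable limit. For that limit he proved existence, and uniqueness for index at least one and affine drift. Large deviations on sparse undirected graphs are studied by other methods in [2, 17].

We treat all these types of weights at once, with arbitrary population proportions and no restriction on time. Section 2 gives the model and the results. Section 3 proves the positive results and Section 4 gives the counterexample. Technical proofs are in the appendix.

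## 2 Mathematical setting

### 2.1 The random neural network model

Fix $T>0$, $\tau\ge0$ and $d\ge1$. Let $\mathcal C=C([-\tau,T],\mathbb R^d)$, and let $\mathcal F_t$ be generated by the path up to time $t$. Neuron $i\le N$ belongs to population $p(i)\in\{1,\dots,M\}$. Population $\alpha$ has $N_\alpha$ neurons, and $N_\alpha/N\to\pi_\alpha>0$. For $p(i)=\alpha$,

$$dX^i_t=\Big(f_\alpha(t,X^i)+\sum_{j=1}^N J_{ij}\,b_{\alpha p(j)}(t,X^i,X^j)\Big)dt+\lambda_\alpha\,dW^i_t. \tag{1}$$

The initial segments have laws $\mu^0_{p(i)}$. These segments, the Brownian motions and the weights are all independent. The functions $f_\alpha$ and $b_{\alpha\gamma}$ are progressively measurable, and we assume the following.

**(H1)** $\lambda_\alpha>0$, and the uncoupled equation ($J=0$) has a unique strong solution. Its law is $P_\alpha$.

**(H2)** $b_{\alpha\gamma}$ is bounded, and for every $x$ the map $y\mapsto b_{\alpha\gamma}(\cdot,x,y)$ is continuous from $\mathcal C$ to $L^2([0,T])$.

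The model of [4] has $f_\alpha=-x_t/\theta_\alpha$ and $b_{\alpha\gamma}=S_{\alpha\gamma}(y_{t-\tau_{\alpha\gamma}})$.

To a Lévy triplet $(m,\sigma^2,\Pi)$ on $\mathbb R$ associate

$$\mathcal A\varphi=m\varphi'(0)+\frac{\sigma^2}2\varphi''(0)+\int\Big(\varphi(w)-\varphi(0)-\frac{w\varphi'(0)}{1+w^2}\Big)\Pi(dw),\qquad \psi(\theta)=\mathcal A(e^{\mathrm i\theta\,\cdot}).$$

Thus $e^\psi$ is the characteristic function of an infinitely divisible law. Put $\|\varphi\|_{C^3}=\max_{k\le3}\|\varphi^{(k)}\|_\infty$, and let $\|\cdot\|_*$ be the dual norm. Let $\rho_{ij}$ be the law of $J_{ij}$, which depends on $N$.

**(H3)** There are triplets $(m_{\alpha\gamma},\sigma^2_{\alpha\gamma},\Pi_{\alpha\gamma})$ such that

$$\varepsilon_N:=\max_i\sum_j\big\|\rho_{ij}-\delta_0-\mathcal A_{p(i)p(j)}/N_{p(j)}\big\|_*\longrightarrow0 .$$

**Lemma 1.** *(H3) holds in each of the following cases.*

1. *The law $\rho_{ij}$ depends only on $N,p(i),p(j)$, and each sum $\sum_{j:p(j)=\gamma}J_{ij}$ converges in law. The triplets are those of the limits.*
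2. *$J_{ij}=m_{\alpha\gamma}/N_\gamma+\sigma_{\alpha\gamma}\xi_{ij}/\sqrt{N_\gamma}$ for $p(i)=\alpha$, $p(j)=\gamma$, where the $\xi_{ij}$ are centered with variance one and $\max_iN^{-1}\sum_j\mathbb E[\xi_{ij}^2\mathbf 1_{|\xi_{ij}|>a\sqrt N}]\to0$ for all $a>0$. Here $\Pi_{\alpha\gamma}=0$.*

The proof is in Appendix A.1. Case 1 covers the domains of attraction of all stable laws, including the normal law. It also covers directed Erdős–Rényi graphs of bounded mean degree with i.i.d. weights. Its convergence assumption cannot be dropped: for $M=1$, $f=0$ and $b\equiv1$, the increments $X^i_T-X^i_0$ are independent copies of $T\sum_jJ_{1j}+\lambda W_T$.

By Girsanov's theorem, (1) has a unique weak solution for each $J$. Its law is $Q^N(J)$, and $Q^N=\mathbb E_JQ^N(J)$ is the averaged law. We study

$$\hat\mu_N=\Big(\frac1{N_\alpha}\sum_{i:p(i)=\alpha}\delta_{X^i}\Big)_{\alpha\le M}\in\mathcal M:=\mathcal M_1^+(\mathcal C)^M .$$

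The space $\mathcal M$ carries the weak topology, and $B(\nu,\delta)$ denotes an open ball for a compatible metric.

### 2.2 The mean-field equation

Heuristically, a neuron sees the rest of the network as a frozen sample of trajectories. Given $\nu\in\mathcal M$, choose deterministic paths $y^1,\dots,y^N$ whose empirical measures tend to $\nu$. Replace $X^j$ by $y^j$ in the last argument of $b$, in the equation of one neuron of population $\alpha$. Proposition 2 will show that the averaged law of this neuron converges in total variation. The limit $Q^\alpha_\nu$ depends on the paths only through $\nu$, and on the weights only through the triplets. The mean-field equation is $\nu=Q_\nu$, where $Q_\nu=(Q^\alpha_\nu)_\alpha$.

**Proposition 1.** *Suppose that $b_{\alpha\gamma}=b_{\alpha\gamma}(t,y)$ does not depend on $x$. Then $Q^\alpha_\nu$ is the law of the solution of*

$$dX_t=(f_\alpha(t,X)+U_t)\,dt+\lambda_\alpha dW_t,$$

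*where $U\in L^2([0,T],\mathbb R^d)$ is independent of $W$ and of the initial segment, and*

$$\mathbb E\,e^{\mathrm i\langle h,U\rangle}=\exp\sum_\gamma\int\psi_{\alpha\gamma}\big(\langle h,b_{\alpha\gamma}(\cdot,y)\rangle\big)\,\nu^\gamma(dy),\qquad h\in L^2 .$$

For one population, the exponents $\mathrm im\theta$, $\mathrm im\theta-\sigma^2\theta^2/2$ and $\mathrm im\theta-c|\theta|^\beta$ give the three equations conjectured in [20, §2.1].

### 2.3 Summary of the results

We assume (H1)–(H3) throughout. With $I(\cdot|\cdot)$ the relative entropy, define

$$H(\nu)=\sum_\alpha\pi_\alpha\,I(\nu^\alpha|Q^\alpha_\nu).$$

For one Gaussian population and $I(\nu|P)<\infty$, this is the function $I(\nu|P)-\Gamma(\nu)$ of [4]. In almost sure statements, the arrays for different $N$ may be coupled arbitrarily.

**Theorem 1 (Convergence).** *The equation $\nu=Q_\nu$ has a unique solution $Q\in\mathcal M$. For every neighborhood $O$ of $Q$ there is $c>0$ such that $Q^N(\hat\mu_N\notin O)\le e^{-cN}$ for large $N$. In particular $\hat\mu_N\to Q$ almost surely.*

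**Theorem 2 (Upper bound).** *$H$ is a good rate function, the laws of $\hat\mu_N$ under $Q^N$ are exponentially tight, and for every closed $F\subset\mathcal M$,*

$$\limsup_N\frac1N\log Q^N(\hat\mu_N\in F)\le-\inf_FH .$$

*For almost every realization of the weights, the same bound holds under $Q^N(J)$ for all closed $F$.*

**Theorem 3 (Lower bound).** *For every open $O\subset\mathcal M$,*

$$\liminf_N\frac1N\log Q^N(\hat\mu_N\in O)\ge-\inf\{H(\nu):\nu\in O,\ I(\nu^\alpha|P_\alpha)<\infty\text{ for all }\alpha\}.$$

*The right-hand side equals $-\inf_OH$, so that the full large deviation principle holds, under either of the following conditions.*

**(a)** *For some $\beta>0$, $\int e^{|w|^\beta}\Pi_{\alpha\gamma}(dw)<\infty$ for all $\alpha,\gamma$. This includes the Gaussian class $\Pi_{\alpha\gamma}=0$.*

**(b)** *For some $\tau_0>0$, every $b_{\alpha\gamma}(t,x,\cdot)$ is $\mathcal F_{(t-\tau_0)^+}$-measurable.*

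Thus the model of [4] satisfies the full principle for all weights of finite variance in the usual scaling. When all $\tau_{\alpha\gamma}>0$, it does so for all weights satisfying (H3). Some condition such as (a) or (b) is needed in general.

**Theorem 4 (Failure of the lower bound).** *For every $\beta>0$ there is a one-population network satisfying (H1)–(H3), with $\Pi(dw)=\beta w^{-1-\beta}\mathbf 1_{w\ge1}dw$, and a measure $\nu$ such that $H(\nu)<\infty$ and*

$$\lim_{\delta\to0}\limsup_N\frac1N\log Q^N(\hat\mu_N\in B(\nu,\delta))=-\infty .$$

**Theorem 5 (Propagation of chaos).** *In case 1 of Lemma 1, fix distinct neurons $i_1,\dots,i_k$ in given populations.*

1. *Their joint law under $Q^N$ converges weakly to $\bigotimes_lQ^{p(i_l)}$.*
2. *For bounded continuous $\varphi_l$,*
$$\int\prod_l\varphi_l(x^{i_l})\,dQ^N(J)-\prod_l\int\varphi_l(x^{i_l})\,dQ^N(J)\longrightarrow0\quad\text{in }L^2 .$$
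*The quenched law of each neuron converges in distribution to a random probability measure.*
3. *Suppose that $M=1$, $b=b(t,y)$, and $Q(b(\cdot,y)\ne0\text{ in }L^2)>0$. This random measure equals $Q$ almost surely if and only if $\Pi=0$ and $\sigma\int b(t,y)\,Q(dy)=0$ for almost every $t$.*

Theorem 1 proves part (A) of the conjecture in [20] for $\lambda>0$. Theorem 5 settles part (B), with one correction: when $\sigma>0$, self-averaging requires the mean firing rate to vanish. The symmetry assumptions of [1, 12] ensure this.

## 3 Large deviations and mean-field limits

Put $s_{\alpha\gamma}=b_{\alpha\gamma}/\lambda_\alpha$, and let $s_*$ bound all $|s_{\alpha\gamma}|$. Under $P_\alpha$, the process $W_t=\lambda_\alpha^{-1}(x_t-x_0-\int_0^tf_\alpha(u,x)du)$ is a Brownian motion. Write

$$\mathcal E_t(g)=\exp\Big(\int_0^tg\cdot dW-\frac12\int_0^t|g|^2du\Big),\qquad\mathcal E=\mathcal E_T,$$

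and $\mathcal E^i$ when $W=W^i$. Let $P^N=\bigotimes_iP_{p(i)}$. As in [3, 4], independence of the rows gives

$$\frac{dQ^N}{dP^N}=\prod_iZ_i,\qquad Z_i=\mathbb E_J\,\mathcal E^i\Big(\sum_jJ_{ij}\,s_{p(i)p(j)}(\cdot,x^i,x^j)\Big). \tag{2}$$

We first estimate a single factor $Z_i$, allowing the other trajectories to react to neuron $i$ in any adapted way. A product inequality then gives bounds on the whole network.

### 3.1 Construction of the good rate function

An *environment* for population $\alpha$ is a filtered probability space carrying continuous adapted processes $X,Y^1,\dots,Y^N$, such that $X$ has law $P_\alpha$ and $W(X)$ is a Brownian motion of the filtration. No independence between $X$ and the $Y^j$ is required. Let $\hat\mu$ be the vector of empirical measures of the $Y^j$, and put

$$s^j=s_{\alpha p(j)}(\cdot,X,Y^j),\qquad Z_i=\mathbb E_J\,\mathcal E\Big(\sum_jJ_{ij}s^j\Big)\quad(p(i)=\alpha).$$

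The weights are averaged independently of the environment, so $\mathbb EZ_i=1$. We omit $\alpha$ when it is fixed.

Lindeberg's replacement was applied to a time-discretized Girsanov density in [6]. We apply it in $L^1$, where the derivatives are bounded regardless of the other weights.

**Lemma 2.** *There is $C_0$, depending only on $s_*^2T$, such that the following holds in every environment. Let $g,s$ be progressive, with $\int_0^T|g|^2dt$ bounded by a constant.*

1. *If $\int_0^T|s|^2dt\le a^2$, then $\mathbb E|\mathcal E(g+s)-\mathcal E(g)|\le a$.*
2. *If $|s|\le s_*$ and $h$ is a random variable with $|h|\le1$, then $\varphi(w)=\mathbb E[h\,\mathcal E(g+ws)]$ satisfies $\|\varphi\|_{C^3}\le C_0$.*
3. *If $Z,Z'$ correspond to rows of independent weights with laws $(\rho_j)$, $(\rho_j')$, then $\mathbb E|Z-Z'|\le C_0\sum_j\|\rho_j-\rho'_j\|_*$.*

*Proof.* Put $V=\int|s|^2dt$ and $\Lambda=\int s\cdot(dW-(g+ws)dt)$. The first three derivatives of $\mathcal E(g+ws)$ in $w$ are $\mathcal E(g+ws)$ times

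$$\Lambda,\qquad \Lambda^2-V,\qquad\Lambda^3-3\Lambda V .$$

Under the probability with density $\mathcal E(g+ws)$, the variable $\Lambda$ is the terminal value of a continuous martingale with bracket $V$. Itô's isometry and the Burkholder–Davis–Gundy inequality give 1 and 2. For 3, take $h=\operatorname{sign}(Z-Z')$ and replace the weights one at a time. Apply 2 conditionally on the other weights. ∎

We compare every row with a sparse one. For $\eta>0$, choose finite measures $\Pi^\eta_{\alpha\gamma}$, compactly supported in $\mathbb R\setminus\{0\}$, such that

$$\mathcal A^\eta_{\alpha\gamma}\varphi:=\int(\varphi(w)-\varphi(0))\,\Pi^\eta_{\alpha\gamma}(dw)\quad\text{satisfies}\quad\sum_\gamma\|\mathcal A_{\alpha\gamma}-\mathcal A_{\alpha\gamma}^\eta\|_*\le\eta \tag{3}$$

(see Appendix A.1). Let $Z^\eta$ correspond to compound Poisson weights with Lévy measures $\Pi^\eta_{\alpha p(j)}/N_{p(j)}$. Lemma 2 gives, in every environment,

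$$\mathbb E|Z_i-Z^\eta|\le C_0(\varepsilon_N+\eta+C_\eta/N). \tag{4}$$

For $\nu\in\mathcal M$, let $(\gamma_k,w_k,y_k)$ be a Poisson process with intensity $\Pi^\eta_{\alpha\gamma}(dw)\,\nu^\gamma(dy)$ on the component $\gamma$. Averaging over this process, set

$$z^\eta_\nu(x)=\mathbb E\,\mathcal E(G),\qquad G_t=\sum_kw_k\,s_{\alpha\gamma_k}(t,x,y_k).$$

The variable $Z^\eta$ has the same form, with the $y_k$ drawn uniformly among the $Y^j$ of population $\gamma_k$.

If $|G|\le s_*K$, where $K$ depends only on the weights, then

$$\mathbb E[\mathcal E(G)\mathbf 1_{\mathcal E(G)>a}]\le\mathbb P(K>L)+e^{s_*^2L^2T}/a\qquad(a,L>0). \tag{5}$$

Take $K=\sum_k|w_k|$, whose law depends only on $\alpha$ and $\eta$. For fixed $\eta$, the variables $Z^\eta$ and $z^\eta_\nu$ are then uniformly integrable over all $N$, environments and $\nu$.

**Lemma 3.** *For fixed $\eta$ and $\nu$, $\mathbb E[|Z^\eta-z^\eta_\nu(X)|\mathbf 1_{\hat\mu\in B(\nu,\delta)}]\to0$ as $\delta\to0$, uniformly over $N$ and environments.*

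The proof is in Appendix A.2.

**Proposition 2.** *There are probability densities $z_\nu=z^\alpha_\nu$ with respect to $P_\alpha$ such that $\|z_\nu-z_\nu^\eta\|_1\le C_0\eta$ and*

$$\lim_{\delta\to0}\limsup_N\ \max_{i:p(i)=\alpha}\ \sup_{\text{environments}}\mathbb E\big[|Z_i-z_\nu(X)|\mathbf 1_{\hat\mu\in B(\nu,\delta)}\big]=0. \tag{6}$$

*The map $\nu\mapsto z_\nu$ is continuous into $L^1(P_\alpha)$. The family of all $Z_i$ and all $z_\nu$ is uniformly integrable.*

*Proof.* Take deterministic $Y^j$ with $\hat\mu\to\nu$. By (4) and Lemma 3, $\limsup_N\|Z_i-z_\nu^\eta\|_1\le C_0\eta$. Hence $(z^\eta_\nu)$ is Cauchy as $\eta\to0$, and its limit $z_\nu$ lies within $C_0\eta$ of $z^\eta_\nu$.

Now (6) follows from (4) and Lemma 3. Applying (6) to deterministic environments converging to $\mu\in B(\nu,\delta)$ proves continuity.

The $z_\nu$, and the $Z_i$ for large $N$, lie within $2C_0\eta$ in $L^1$ of a uniformly integrable family. For each of the finitely many remaining $N$, use (5) with $K=\sum_j|J_{ij}|$. ∎

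Thus $Q^\alpha_\nu=z^\alpha_\nu P_\alpha$ is the law announced in Section 2.2. It equals $\mu^0_\alpha$ on $\mathcal F_0$. Its restriction to $\mathcal F_t$ depends only on that of $\nu$ to $\mathcal F_t$, or to $\mathcal F_{(t-\tau_0)^+}$ under (b). Indeed, these properties hold for each $z^\eta_\nu$.

Continuity of $\nu\mapsto Q_\nu$ makes $H$ lower semicontinuous. By uniform integrability, the $Q^\alpha_\nu$ form a tight family. The inequality

$$\nu^\alpha(A)\log\big(1+1/Q^\alpha_\nu(A)\big)\le I(\nu^\alpha|Q^\alpha_\nu)+\log2$$

then shows that the level sets of $H$ are tight. So $H$ is a good rate function.

### 3.2 Upper bound and exponential tightness

Let $\mathcal R_i$ be the set of probabilities $R\ll P^N$ under which the initial segment of $x^i$ has law $\mu^0_{p(i)}$ and $W^i$ is a Brownian motion for the joint filtration. By (H1), each such $R$ is an environment, with $X=x^i$ and $Y^j=x^j$.

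The next proof uses Föllmer's drift, in the spirit of Lehec's approach to Brascamp–Lieb inequalities [10, 14].

**Lemma 4.** *For measurable $\Phi_1,\dots,\Phi_N\ge0$ on $\mathcal C^N$,*

$$\int\prod_i\Phi_i\,dP^N\le\prod_iV_i,\qquad V_i=\sup_{R\in\mathcal R_i}\int\Phi_i\,dR .$$

*Proof.* Replacing $\Phi_i$ by $\Phi_i\wedge k+1/k$, we may assume that it is bounded above and away from zero. Let $c$ be the left-hand side and $D=c^{-1}\prod_i\Phi_i$. By (H1) and martingale representation, $D=D_0\prod_i\mathcal E^i(u^i)$, where $D_0$ depends on the initial segments and $\sum_i\int|u^i|^2dt<\infty$.

Factor $D_0=\prod_id_i$, where $d_i$ is the conditional density of the $i$th segment given the preceding ones. With $L_i=d_i\mathcal E^i(u^i)$, we have $\prod_i(\Phi_i/L_i)=c$.

Stop the $u^j$ when $\sum_j\int|u^j|^2$ reaches $n$. Then $\prod_{j\ne i}L_j$ becomes the density of an element of $\mathcal R_i$. Indeed, it adds no drift to $W^i$. Integrating out the segments $N,N-1,\dots,i+1$ shows that it preserves the law of segment $i$. Letting $n\to\infty$, Fatou's lemma gives

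$$\int\frac{\Phi_i}{L_i}\,D\,dP^N=\int\Phi_i\prod_{j\ne i}L_j\,dP^N\le V_i .$$

The arithmetic–geometric mean inequality gives $(c/\prod_iV_i)^{1/N}\le N^{-1}\sum_i\Phi_i/(L_iV_i)$. Integrate against $D\,dP^N$. ∎

*Proof of Theorem 2.* Fix $\nu$ and bounded continuous $\varphi_\alpha$, and put $A=\{\hat\mu_N\in B(\nu,\delta)\}$. By (2),

$$Q^N(A)\le\exp\Big(-\sum_\alpha N_\alpha\inf_{\mu\in B(\nu,\delta)}\int\varphi_\alpha d\mu^\alpha\Big)\int\prod_i\big(e^{\varphi_{p(i)}(x^i)}Z_i\mathbf 1_A\big)\,dP^N .$$

Lemma 4 and (6) yield

$$\lim_{\delta\to0}\limsup_N\frac1N\log Q^N(A)\le-\sum_\alpha\pi_\alpha\Big(\int\varphi_\alpha d\nu^\alpha-\log\int e^{\varphi_\alpha}dQ^\alpha_\nu\Big).$$

Optimizing over the $\varphi_\alpha$ gives $-H(\nu)$. This proves the upper bound on compact sets.

By uniform integrability, there are compact sets $K_k\subset\mathcal C$ with $\mathbb E[Z_i\mathbf 1_{X\notin K_k}]\le e^{-k^2}$ for all $N$, $i$ and environments. Apply Lemma 4 to $\Phi_i=Z_i\exp(k^2\mathbf 1_{x^i\notin K_k})$, for which $V_i\le2$. Markov's inequality gives

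$$Q^N\big(\#\{i:x^i\notin K_k\}>N/k\big)\le(2e^{-k})^N .$$

Summing over $k\ge k_0$ and using Prokhorov's theorem proves exponential tightness. The bound on closed sets follows.

Finally, for each Borel $O\subset\mathcal M$, the Borel–Cantelli lemma gives, almost surely for large $N$,

$$Q^N(J)(\hat\mu_N\in O)\le N^2Q^N(\hat\mu_N\in O).$$

Apply this to a countable basis of open sets and to the complements of the compact sets just constructed. The local bounds and exponential tightness then hold under $Q^N(J)$. ∎

### 3.3 Lower bound

**Lemma 5.** *For large $N$, $\mathbb E[1/Z_i]\le C$ in every environment. Consequently $\int z_\nu^{-1}dP_\alpha\le C$.*

*Proof.* By (H3), the sums $\sum_j\mathbb E[J_{ij}^2/(1+J_{ij}^2)]$ and $\sum_j|\mathbb E[J_{ij}/(1+J_{ij}^2)]|$ are bounded, and their terms tend to zero uniformly. So the event $\{\max_j|J_{ij}|\le1\}$ has probability bounded below. Given this event, the weights are independent, and the sums of their absolute means and of their variances are bounded.

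Jensen's inequality on this event gives $Z_i\ge c\exp(\int a\cdot dW)$, with $a$ progressive and $|a|\le C$. This proves the first claim. Fatou's lemma gives the second. ∎

We also use the following fact.

**(Y)** Let $D$ be a probability density with $\mathbb E[D\log D]<\infty$, and let $F_n\ge0$ satisfy $\sup_n\mathbb Ee^{cF_n}<\infty$ for some $c>0$. Then $(F_n)$ is uniformly integrable under $D\,d\mathbb P$.

To see this, integrate Young's inequality $cDF_n\le D\log^+(D/\varepsilon)+\varepsilon e^{cF_n}$ over $\{F_n>a\}$. The probability space may depend on $n$ if the law of $D$ does not.

**Lemma 6.** *Assume (a) or (b), and let $H(\nu)<\infty$. There are $\nu_n\to\nu$ with all $I(\nu_n^\alpha|P_\alpha)<\infty$ and $\limsup_nH(\nu_n)\le H(\nu)$.*

The proof is in Appendices A.3 and A.4.

*Proof of Theorem 3.* Let $\nu\in O$ satisfy $I(\nu^\alpha|P_\alpha)<\infty$ for all $\alpha$, and put $\nu^N=\bigotimes_i\nu^{p(i)}$. For $p(i)=\alpha$, replace the $i$th factor of $\nu^N$ by $P_\alpha$. This gives $R_i\in\mathcal R_i$, and $\nu^N=D(x^i)R_i$ with $D=d\nu^\alpha/dP_\alpha$.

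Under $R_i$, $\hat\mu_N\to\nu$ in probability. By (6), $Z_i-z_\nu(x^i)\to0$ in probability under $R_i$, hence under $\nu^N$, uniformly in $i$. By Lemma 5 and (Y), $\log^-Z_i$ is uniformly integrable under $\nu^N$. Therefore

$$\liminf_N\min_{i:p(i)=\alpha}\int\log Z_i\,d\nu^N\ge\int\log z^\alpha_\nu\,d\nu^\alpha .$$

With (2), this gives $\limsup_NN^{-1}I(\nu^N|Q^N)\le H(\nu)$. The event $A=\{\hat\mu_N\in O\}$ satisfies $\nu^N(A)\to1$, and Jensen's inequality gives

$$\log Q^N(A)\ge\log\nu^N(A)-\frac{I(\nu^N|Q^N)+e^{-1}}{\nu^N(A)} .$$

This proves the first assertion. Lemma 6 gives the second. ∎

### 3.4 Identification of the mean-field equations

*Proof of Proposition 1.* Here the Poisson input $G=G^\eta$ is a random element of $L^2$ that does not depend on $x$. Its characteristic functional is

$$\exp\sum_\gamma\int\psi^\eta_{\alpha\gamma}(\langle h,s_{\alpha\gamma}(\cdot,y)\rangle)\,\nu^\gamma(dy),\qquad|\psi^\eta-\psi|(\theta)\le C\eta(1+|\theta|^3).$$

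So its finite-dimensional projections converge in law as $\eta\to0$.

Let $R_n$ project onto the orthogonal complement of the first $n$ vectors of an orthonormal basis. Average the characteristic functional of $R_nG^\eta$ over a Gaussian white noise. With $\xi$ standard normal, this gives

$$1-\mathbb Ee^{-\|R_nG^\eta\|^2/2}\le\sum_\gamma\int\mathbb E\big|\psi^\eta_{\alpha\gamma}\big(\xi\|R_ns_{\alpha\gamma}(\cdot,y)\|\big)\big|\,\nu^\gamma(dy).$$

The right-hand side vanishes as $\eta\to0$ and then $n\to\infty$. Hence $G^\eta$ converges in law in $L^2$ to a variable $U/\lambda_\alpha$, with $U$ as stated.

By Lemma 2, $g\mapsto\mathcal E(g)$ is bounded and continuous from $L^2$ to $L^1(P_\alpha)$. Thus $z_\nu=\mathbb E_U\mathcal E(U/\lambda_\alpha)$, and Girsanov's theorem concludes. ∎

### 3.5 Existence and uniqueness of the limit

Let $\|\cdot\|_t$ be the total variation norm on $\mathcal F_t$, maximized over populations.

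**Lemma 7.** *There is a function $k$, with $k(\Delta)\to0$ as $\Delta\to0$, such that whenever $\mu=\nu$ on $\mathcal F_t$ and $t+\Delta\le T$,*

$$\|Q_\mu-Q_\nu\|_{t+\Delta}\le k(\Delta)\,\|\mu-\nu\|_{t+\Delta}.$$

*Proof.* Let $h$ be $\mathcal F_{t+\Delta}$-measurable with $|h|\le1$. Put $\nu_\theta=\nu+\theta(\mu-\nu)$, and let $G$ be the Poisson input for $\nu_\theta$. Differentiating the Poisson law in its intensity gives

$$\frac d{d\theta}\int h\,z^\eta_{\nu_\theta}dP_\alpha=\sum_\gamma\int\mathcal A^\eta_{\alpha\gamma}\varphi_{\gamma,y}\;(\mu^\gamma-\nu^\gamma)(dy),$$

where $\varphi_{\gamma,y}(w)=\mathbb E[h\,\mathcal E_{t+\Delta}(G+ws_{\alpha\gamma}(\cdot,X,y))]$.

Define $\bar\varphi_{\gamma,y}$ in the same way, with $s_{\alpha\gamma}\mathbf 1_{[0,t]}$ in place of $s_{\alpha\gamma}$. It is $\mathcal F_t$-measurable in $y$, so we may subtract it without changing the integral. The difference $\chi=\varphi_{\gamma,y}-\bar\varphi_{\gamma,y}$ is $\mathcal F_{t+\Delta}$-measurable in $y$. By Lemma 2,

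$$\|\chi\|_{C^3}\le2C_0,\qquad|\chi(w)|\le s_*\sqrt\Delta\,|w| .$$

Let $k(\Delta)=\max_\alpha\sum_\gamma\sup|\mathcal A_{\alpha\gamma}\chi|$, with the supremum over all $\chi$ satisfying these two bounds. By the Arzelà–Ascoli theorem, such functions tend to zero in $C^2_{\rm loc}$ as $\Delta\to0$. Dominated convergence gives $k(\Delta)\to0$.

By (3), the derivative above is at most $(k(\Delta)+2C_0\eta)\|\mu-\nu\|_{t+\Delta}$ in absolute value. Integrate in $\theta$ and let $\eta\to0$. ∎

### 3.6 Convergence of the process

*Proof of Theorem 1.* Theorem 2 with $F=\mathcal M$ gives $\inf H=0$. Since $H$ is good, it has a zero, which is a solution of $\nu=Q_\nu$. Two solutions agree on $\mathcal F_0$. Choose $\Delta$ with $k(\Delta)<1$. By Lemma 7 they agree on $\mathcal F_\Delta$, then on $\mathcal F_{2\Delta}$, and so on.

Thus $H$ has a positive infimum outside any open neighborhood of $Q$. Theorem 2 and the Borel–Cantelli lemma conclude. ∎

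*Proof of Theorem 5.* Neurons are exchangeable within populations. So the $Q^N$-expectation of $\prod_l\varphi_l(x^{i_l})$ differs by $O(1/N)$ from that of $\prod_l\int\varphi_l\,d\hat\mu_N^{p(i_l)}$. This proves 1.

For 2 we use replicas, as in [3, 12]. Run $r$ copies of the network with the same $J$ and with independent noises and initial segments. They form a system (1) in dimension $rd$, with a limit $Q^{(r)}$. Any two replicas have joint limit $Q^{(2)}$.

Square the difference in 2 and average over $J$. Each of the three resulting terms is an expectation in a replicated system, in which $\varphi_l$ is evaluated on two distinct replicas of neuron $i_l$. By 1, each converges to $\prod_l\int\varphi_l\otimes\varphi_l\,dQ^{(2),p(i_l)}$. The terms cancel.

Likewise, all joint moments of the variables $\int\varphi(x^i)\,dQ^N(J)$ converge. The quenched laws are tight as random measures because their means converge. They therefore converge in distribution.

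In 3, the limit is deterministic exactly when $Q^{(2)}=Q\otimes Q$. By uniqueness, this means that $Q\otimes Q$ solves the replicated mean-field equation. By Proposition 1, this is equivalent to independence of the two inputs $U^1,U^2$ built from $Q\otimes Q$. For necessity, note that the paths determine $\int_0^\cdot U^r+\lambda W^r$, and that Gaussian characteristic functions do not vanish.

Put $a=\langle h,b(\cdot,y)\rangle$ and $a'=\langle h',b(\cdot,y')\rangle$. Independence means that, for all $h,h'$, the $Q\otimes Q$-integral of

$$\psi(a+a')-\psi(a)-\psi(a')=-\sigma^2aa'+\int(e^{\mathrm iwa}-1)(e^{\mathrm iwa'}-1)\,\Pi(dw)$$

vanishes. The conditions in 3 ensure this. Conversely, $h'=-h$ gives

$$\sigma^2\Big(\int a\,dQ\Big)^2+\int\Big|\int(e^{\mathrm iwa}-1)\,dQ\Big|^2\Pi(dw)=0 .$$

The first term gives the condition on $\sigma$. If $\Pi\ne0$, rescaling $h$ shows that $a=0$ almost surely for every $h$, which is excluded. ∎

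## 4 Heavy tails without delays

We prove Theorem 4 by constructing an infinite cascade of activations, each triggered by an earlier one. The cascade has finite cost for $H$, whereas in a finite network some neuron has to start it.

Take $d=T=\lambda=1$, $\tau=0$, $f=0$ and $X_0=0$. Each $J_{ij}$ has law $\Pi$ with probability $1/N$ and is zero otherwise. For $k\ge1$, let $I_k=(2^{-k},2^{1-k}]$, and let $\Delta_ky$ be the increment of $y$ over $I_k$. Define

$$v_1=10,\qquad v_{k+1}=e^{v_k/k^2},\qquad R_k=v_{k+1},$$

$$b(t,y)=\min\big\{1,(\Delta_{k+1}y/R_{k+1}-1)^+\big\}\quad(t\in I_k).$$

Assumptions (H1)–(H3) hold.

**A measure of finite cost.** Let $\nu_0$ be Wiener measure conditioned on the event $\{|\Delta_lW|\le R_l\text{ for all }l\}$, which has probability at least $1/2$. Put $w_k=3\cdot2^kR_k$. Let $\nu_k$ be the law of $W+w\int_0^\cdot\mathbf 1_{I_k}$, where $W\sim\nu_0$ and $w$ is independent with law $\Pi$ conditioned on $w\ge w_k$. Set

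$$\nu=\sum_{k\ge1}v_k^{-1}\nu_k+\Big(1-\sum_{k\ge1}v_k^{-1}\Big)\nu_0 .$$

The $\nu_k$ are mutually singular, and $b(\cdot,y)=\mathbf 1_{I_k}$ under $\nu_{k+1}$. By Proposition 1, the input under $Q_\nu$ comes from a Poisson number of partners, with mean one. Keeping only the cases of zero or one partner gives

$$Q_\nu\ge\frac1{2e}\Big(\nu_0+\sum_{k\ge1}v_{k+1}^{-1}w_k^{-\beta}\nu_k\Big).$$

Since $\log v_{k+1}=v_k/k^2$,

$$H(\nu)\le\log(2e)+\sum_kv_k^{-1}\log(v_{k+1}w_k^\beta)<\infty .$$

**Its probability.** Call neuron $i$ *active at stage $k$* if $\Delta_kX^i>R_k$, and let $a_k$ be the fraction of such neurons. For each $N$, almost surely $a_k=0$ for large $k$, because the drifts are bounded given $J$.

Fix $k_0$, and put $\theta_{k_0}=1/(2v_{k_0})$ and $\theta_{k+1}=e^{-k/\theta_k}$. We claim that $1/\theta_k\le\sqrt{v_{k+1}}$ for all $k\ge k_0$. This holds at $k_0$, and it propagates because $\sqrt{v_{k+1}}\ge2k(k+1)^2$. Hence

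$$\mathbb P(|\Delta_kW|>R_k)\le2e^{-R_k^2}\le\theta_{k+1}.$$

A neuron active at stage $k$ either has $|\Delta_kW^i|>R_k$, or has a nonzero weight from a neuron active at stage $k+1$. Take a union bound over the two sets of active neurons. Independence of the rows and noises gives

$$\mathbb P(a_k\ge\theta_k,\ a_{k+1}<\theta_{k+1})\le4^N(2\theta_{k+1})^{\theta_kN}\le(8e^{-k})^N .$$

If $a_{k_0}\ge\theta_{k_0}$, one of these events occurs for some $k\ge k_0$. The set $O=\{\mu:\mu(\Delta_{k_0}y>R_{k_0})>\theta_{k_0}\}$ is open and contains $\nu$, and we have shown that

$$Q^N(\hat\mu_N\in O)\le2(8e^{-k_0})^N .$$

Since $k_0$ is arbitrary, Theorem 4 follows. ∎

## 5 Discussion

The mean-field limit depends on the weights only through the limit law of their sums, and so does the rate function in Theorems 2 and 3. No bound on the operator norm of $J$ is needed, because the comparison is made one row at a time.

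Three questions are not settled here. First, the proofs require positive noise, so they do not cover the deterministic equations of [11, 19]. Second, we prove no quenched lower bound. Third, when both (a) and (b) fail, we obtain the averaged lower bound only at measures of finite entropy relative to the uncoupled dynamics. Theorem 4 shows that this restriction cannot be removed under (H1)–(H3) alone. It may still be removable for an undelayed sigmoid interaction with stable weights.

## Appendix A. Proofs

### A.1 Proof of Lemma 1 and of (3)

Write $\varphi(w)-\varphi(0)-w\varphi'(0)/(1+w^2)=g_\varphi(w)\,w^2/(1+w^2)$. For $\|\varphi\|_{C^3}\le1$, the functions $g_\varphi$ are uniformly bounded and equicontinuous, and $g_\varphi(0)=\varphi''(0)/2$. Moreover

$$\mathcal A\varphi=m\varphi'(0)+\int g_\varphi\,d\Gamma,\qquad\Gamma=\sigma^2\delta_0+\frac{w^2}{1+w^2}\Pi .$$

Convergence of $m$ and weak convergence of $\Gamma$ therefore imply convergence of $\mathcal A$ in $\|\cdot\|_*$.

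In case 1, let $\rho_n$ be the law of one of the $n=N_\gamma$ weights. By the classical criterion [9, Ch. XVII], $\rho_n^{*n}$ converges to the law with triplet $(m,\sigma^2,\Pi)$ exactly when

$$n\int\frac w{1+w^2}\rho_n(dw)\to m,\qquad n\frac{w^2}{1+w^2}\rho_n(dw)\to\Gamma\ \text{ weakly}.$$

This gives (H3). In case 2, Taylor's formula gives $\varepsilon_N\le C/N+C\max_i\sum_j\mathbb E[J_{ij}^2(|J_{ij}|\wedge1)]$, which tends to zero.

For (3), approximate $\Gamma$ weakly by a finite measure compactly supported away from zero. The resulting operator is a finite jump operator plus a term $m'\varphi'(0)$. Approximate this term by $|m'|(\varphi(h\operatorname{sign}m')-\varphi(0))/h$, with $h>0$ small. ∎

### A.2 Proof of Lemma 3

Divide $[0,T]$ into $n$ equal intervals. On each interval, let $\Theta_ng$ be the average of $g$ over the preceding interval, and let it vanish on the first. Then $\Theta_n$ preserves adaptedness and uniform bounds, is a contraction of $L^2$, and converges strongly to the identity.

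Define $Z^{\eta,n}$ and $z^{\eta,n}_\nu$ by replacing $G$ with $\Theta_nG$. By (5), all these variables are uniformly integrable, even before averaging over the Poisson process. Put $A=\{\hat\mu\in B(\nu,\delta)\}$.

*Discretization error.* The function $e_{n,\gamma}(x,y)=\|(1-\Theta_n)s_{\alpha\gamma}(\cdot,x,y)\|^2$ is bounded, continuous in $y$, and tends to zero pointwise. In any environment,

$$\mathbb E\big[\|(1-\Theta_n)G\|^2\mathbf 1_A\big]\le C_\eta\sum_\gamma\int\sup_{\mu\in B(\nu,\delta)}\Big(\int e_{n,\gamma}(x,y)\,\mu^\gamma(dy)\Big)P_\alpha(dx).$$

The right-hand side vanishes as $\delta\to0$ and then $n\to\infty$. For progressive $g$ we have $\mathbb P(|\int g\cdot dW|>a,\ \|g\|^2\le c)\le c/a^2$. Hence $(\log\mathcal E(G)-\log\mathcal E(\Theta_nG))\mathbf 1_A\to0$ in probability in the same double limit, uniformly over environments.

By uniform integrability, $\mathbb E[|Z^\eta-Z^{\eta,n}|\mathbf 1_A]\to0$ uniformly. The same argument gives $z^{\eta,n}_\nu\to z^\eta_\nu$ in $L^1(P_\alpha)$.

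*Continuity at fixed $n$.* The integral $\int\Theta_nG\cdot dW$ is a finite sum, so $Z^{\eta,n}=z^{\eta,n}_{\hat\mu}(X)$ pathwise. For fixed $x$, $\mathcal E(\Theta_nG)$ is a bounded continuous function of the finite-dimensional vector $\Theta_nG$. By (H2), the compound Poisson law of this vector depends continuously on the measure used to draw the $y_k$. Thus

$$\sup_{\mu\in B(\nu,\delta)}|z^{\eta,n}_\mu(x)-z^{\eta,n}_\nu(x)|\to0\qquad(\delta\to0)$$

for $P_\alpha$-almost every $x$. The law of $X$ is $P_\alpha$ in every environment, so uniform integrability concludes. ∎

### A.3 Proof of Lemma 6 under (a)

**Step 1: a Gaussian estimate.** Let $a_t\in\mathbb R^d$ and $\kappa_t\in\mathbb R^{n\times d}$ be progressive, with Euclidean norms at most $C_1$. Let $\xi$ be standard Gaussian in $\mathbb R^n$, and put $\zeta=\mathbb E_\xi\,\mathcal E(a+\kappa^\top\xi)$. We claim that, for some $c>0$ and all $q>0$,

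$$\mathbb E\zeta^{1+c}\le C,\qquad\mathbb E\zeta^{-q}\le C_q, \tag{7}$$

with constants independent of $n$.

Girsanov's theorem and Hölder's inequality reduce this to $a=0$. Put $v_t=\int_0^t\kappa\,dW$ and $A_t=\int_0^t\kappa\kappa^\top du$. Then

$$\zeta=\det(\mathrm{Id}+A_T)^{-1/2}\exp\big(\tfrac12\langle v_T,(\mathrm{Id}+A_T)^{-1}v_T\rangle\big),$$

so $e^{-C_1^2T/2}\le\zeta\le e^{|v_T|^2/2}$.

Under $\zeta\,d\mathbb P$, the drift of $W$ is $\kappa_t^\top(\mathrm{Id}+A_t)^{-1}v_t$. Gronwall's lemma gives $|v_T|\le e^{C_1^2T}\sup_t|\Lambda_t|$, where $\Lambda$ is the martingale part of $v$. Under this law, Itô's formula bounds the $2k$th moment of $|\Lambda_T|$ by $(2k-1)!!\,(C_1^2T)^k$. With Doob's inequality, $e^{c|v_T|^2/2}$ has bounded expectation for small $c$. This proves (7).

**Step 2: two bounds on $z_\nu$.** Let $g^\gamma>0$ be probability densities with respect to $\nu^\gamma$. We claim that, for some $c_0>0$ and all $c\in(0,c_0]$ and $r\ge1$,

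$$\int z_\nu^{1+c}z_{g\nu}^{-c}\,dP_\alpha\le C\exp\Big(C\sum_\gamma\int(g^\gamma)^{-c}d\nu^\gamma\Big), \tag{8}$$

$$P_\alpha(A)\le e^{-r}\ \Longrightarrow\ Q_\nu^\alpha(A)\le Ce^{-c_0r^{c_0}} . \tag{9}$$

Approximate each $\nu^\gamma$ by empirical measures of i.i.d. samples, and renormalize $g$. By Proposition 2 and Fatou's lemma, it suffices to treat finitely supported $\nu$.

In that case, use a frozen environment made of copies of the atoms. By (H3), the total weight on an atom of $\nu^\gamma$ of mass $p$ converges in law to the variable with exponent $p\,\psi_{\alpha\gamma}$. Under (a), each $\Pi_{\alpha\gamma}$ is finite. Hence

$$z_\nu=\mathbb E\,\mathcal E(G+a+\kappa^\top\xi).$$

Here $a,\kappa$ are as in Step 1, with $C_1$ independent of $\nu$, and $G$ is the input of an independent Poisson process $\mathfrak n$ with intensity $\Pi_{\alpha\gamma}\otimes\nu^\gamma$.

Given $\mathfrak n$, the density factors as $\mathcal E(G)\zeta_\nu$, and (7) applies to $\zeta_\nu$ under $P_{\mathfrak n}=\mathcal E(G)P_\alpha$. The same holds for $g\nu$. By Hölder's inequality, $\int\zeta_\nu^{1+c}\zeta_{g\nu}^{-c}dP_{\mathfrak n}\le C$ for small $c$, uniformly in $\mathfrak n$.

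The Poisson law for $g\nu$ has density $\prod_kg^{\gamma_k}(y_k)$ relative to that for $\nu$. The function $(u,v)\mapsto u^{1+c}v^{-c}$ is convex and homogeneous of degree one. By Jensen's inequality, the left-hand side of (8) is at most $C\,\mathbb E\prod_kg^{\gamma_k}(y_k)^{-c}$. The exponential formula for Poisson processes gives (8).

For (9), put $K=\sum_k|w_k|$. Hölder's inequality, used twice, gives

$$\int_A\zeta_\nu\,dP_{\mathfrak n}\le C\big(e^{s_*^2K^2T}P_\alpha(A)\big)^{c'}$$

for some $c'>0$. We may assume $\beta\le1$, and then $\mathbb Ee^{K^\beta}\le\mathbb E\prod_ke^{|w_k|^\beta}<\infty$. Split according to whether $s_*^2K^2T\le r/2$.

**Step 3: the approximation.** In each population put $D=d\nu/dQ_\nu$ and $u=1+\log^+z_\nu$. Applying (9) to $A=\{z_\nu>e^r\}$ gives $\int e^{u^c}dQ_\nu<\infty$ for $c<c_0$. Since $H(\nu)<\infty$, it follows that $\int u^cd\nu<\infty$.

Let $g_n$ be $\min(1,n/u)$ normalized under $\nu$, and put $\nu_n=g_n\nu$. The $g_n$ are uniformly bounded, tend to one, and satisfy $g_n\ge1/u$. Also $I(\nu_n|P)<\infty$, because $g_n\log^+z_\nu$ is bounded.

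Put $F_n=\log^+(z_\nu/z_{\nu_n})$. By Proposition 2, $F_n\to0$ in $Q_\nu$-probability. By (8), $\sup_n\int e^{cF_n}dQ_\nu<\infty$. So (Y) gives $\int F_nd\nu\to0$, and

$$I(\nu_n|Q_{\nu_n})\le\int g_n\log(g_nD)\,d\nu+\int g_nF_n\,d\nu\longrightarrow I(\nu|Q_\nu).\qquad∎$$

### A.4 Proof of Lemma 6 under (b)

Put $t_k=\min(k\tau_0,T)$. We construct, by induction on $k$, laws $\nu_n$ on $\mathcal F_{t_k}$ with the following properties in each population:

- $\nu_n$ has a bounded density relative to $P$;
- $\nu_n\to\nu$ in total variation on $\mathcal F_{t_k}$;
- $\limsup_nI(\nu_n|Q_{\nu_n})\le I(\nu|Q_\nu)$, with entropies computed on $\mathcal F_{t_k}$.

For $k=0$, truncate and normalize $d\nu/d\mu^0$.

For the induction step, let $\mathcal G=\mathcal F_{t_k}$ and $\mathcal G'=\mathcal F_{t_{k+1}}$. By (b), the restriction of $Q_{\nu_n}$ to $\mathcal G'$ does not depend on how $\nu_n$ is extended beyond $\mathcal G$. By Proposition 2, it converges to that of $Q_\nu$ in total variation.

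Let $q_n,q$ be the conditional densities on $\mathcal G'$ given $\mathcal G$ of $Q_{\nu_n},Q_\nu$ relative to $P$. They are positive by Lemma 5, and $\mathbb E_P[|q_n-q|\mid\mathcal G]\to0$ in probability. Let $D$ be the corresponding conditional density of $\nu$ relative to $Q_\nu$, set to one where it is undefined. Put

$$D_{n,L}=D\wedge L+1-\mathbb E_P[(D\wedge L)q_n\mid\mathcal G].$$

Extend $\nu_n$ to $\mathcal G'$ with the conditional density $p=D_{n,L}q_n$. Its conditional entropy relative to $Q_{\nu_n}$ is

$$\int\mathbb E_P[q_nD_{n,L}\log D_{n,L}\mid\mathcal G]\,d\nu_n .$$

Let $n\to\infty$, using bounded convergence. Then let $L\to\infty$, using dominated convergence and $0\le D_{n,L}\le D+1$. The extension converges to $\nu$ in total variation on $\mathcal G'$. Its conditional entropy converges to that of $\nu$ relative to $Q_\nu$.

It remains to make the density bounded. With $n,L$ fixed, replace $p$ by $p_K=p\wedge K+1-\mathbb E_P[p\wedge K\mid\mathcal G]$. Then $p_K\to p$ as $K\to\infty$, and

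$$-q_n\le p_K\log(p_K/q_n)\le\big((L+1)q_n+1\big)\log(L+1+1/q_n).$$

Both bounds are $P$-integrable, since Lemma 5 implies $\log^-q_n\in L^1(P)$. As $\nu_n$ has a bounded density on $\mathcal G$, the extended laws and their conditional entropies converge as $K\to\infty$. A diagonal choice of $n,L,K$ and the chain rule for entropy complete the induction. ∎
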